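# Associativity passes to the closure: a short proof of Pestov's local theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov's local theorem says that a Banach–Lie algebra is the Lie algebra of a Lie group if it has a directed family of closed subalgebras, with dense union, whose exponential maps are injective on a common neighbourhood of zero. The known proofs integrate a much larger auxiliary algebra. We give an elementary proof that needs no such algebra. The equality of two bracketings of a Baker–Campbell–Hausdorff product involves only finitely many elements. It therefore holds on a dense set, and by continuity wherever both sides are defined. Words modulo rebracketing then form the required group.

## 1. The theorem and earlier proofs

A Banach–Lie algebra is *enlargeable* if it is the Lie algebra of a Banach–Lie group. Not every Banach–Lie algebra is enlargeable [EK].

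**Theorem 1** (Pestov [P, Theorem 3.4]). *Let $\mathfrak g$ be a Banach–Lie algebra, $\mathcal H$ a family of closed subalgebras, and $V$ a neighbourhood of $0$ in $\mathfrak g$. Suppose that:*

1. *any two members of $\mathcal H$ are contained in a third;*
2. *$\bigcup\mathcal H$ is dense in $\mathfrak g$;*
3. *every $\mathfrak h\in\mathcal H$ is the Lie algebra of a Banach–Lie group $H$ such that $\exp_H$ is injective on $V\cap\mathfrak h$.*

*Then $\mathfrak g$ is enlargeable.*

Pestov takes each $H$ connected and simply connected. We will not need this.

**Earlier proofs.** Pestov works in a saturated nonstandard extension. He constructs nonstandard hulls of internal Banach–Lie algebras and groups, shows that the Baker–Campbell–Hausdorff (BCH) series commutes with passage to the hull, and makes the hull group a Lie group using [S]. He then embeds $\mathfrak g$ in a hull and applies the theorem that closed subalgebras of enlargeable algebras are enlargeable.

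Beltiţă [Be] gave a proof without nonstandard analysis. It deduces Theorem 1 from a theorem on the enlargeability of asymptotic products of Banach–Lie algebras. Goldbring [G] extended the nonstandard method to certain locally exponential Lie algebras. The theorem is recorded, in terms of period groups, in [N, Theorem VI.1.24] and [GN, Theorem 15.5.36].

**What is new.** We observe that the hypotheses give global associativity of the BCH product by a one-paragraph continuity argument (Step 1 below). I have not found this route to Theorem 1 in the literature. It uses no nonstandard hull, ultraproduct, asymptotic product or period group. It also uses no theorem on integrating subalgebras or homomorphisms, or on quotients of Lie groups.

The other two steps establish classical facts. I prove both in full, so that no difficulty is left in a citation.

- Step 2 is Mal'cev's theorem that a globally associative local group embeds in a group [M]; see [DG, Theorem 2.1] and [FM] for modern treatments. The use of words is Mal'cev's. The proof is kept short by the ternary operation $pv^{-1}q$, a device familiar from his work in universal algebra.
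- Step 3 is the standard construction of an atlas by translation; compare [Bo, III, §1.9] and [S]. Pestov's proof also needs this step, and quotes it.

Section 4 shows that the same proof applies beyond Banach spaces.

## 2. The BCH product

The only input from Lie theory is the BCH formula, in its textbook form [Bo, II, §7; III, §§4, 6]:

- If $\|[x,y]\|\le\|x\|\|y\|$ throughout a Banach–Lie algebra, the series $x*y=x+y+\frac12[x,y]+\cdots$ defines an analytic map on $\{\|x\|+\|y\|<\log 2\}$.
- The exponential map of a Banach–Lie group is analytic, and $\exp(x*y)=\exp x\,\exp y$ for all sufficiently small $x,y$.

Rescale the norm of $\mathfrak g$ so that $\|[x,y]\|\le\|x\|\|y\|$. Fix an open ball $U\subset V$ about $0$ of radius at most $1/3$. Then $*\colon U\times U\to\mathfrak g$ is analytic, and

$$x*0=0*x=x,\qquad x*(-x)=0\qquad(x\in U).\tag{A}$$

Moreover, for every $\mathfrak h\in\mathcal H$,

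$$x*y\in\mathfrak h\quad\text{and}\quad\exp_H(x*y)=\exp_Hx\,\exp_Hy\qquad(x,y\in U\cap\mathfrak h).\tag{B}$$

The first assertion holds because $\mathfrak h$ is a closed subalgebra. For the second, the curves $\exp_H(tx*ty)$ and $\exp_H(tx)\exp_H(ty)$ are analytic on an open interval containing $[0,1]$. They agree near $t=0$, so they agree at $t=1$.

## 3. Proof of Theorem 1

A *word* is a nonempty finite sequence of elements of $U$, called its *letters*. We write $uv$ for the concatenation of words, and regard elements of $U$ as one-letter words.

A *contraction* replaces two adjacent letters $x,y$ by the single letter $x*y$. It is allowed only if $x*y\in U$. Write $u\to v$ if $v$ is obtained from $u$ by finitely many contractions, possibly none.

### Step 1. If a word contracts to the letters $a$ and $b$, then $a=b$.

Let the word be $w\in U^n$. Contraction at a given position is a continuous map from an open subset of $U^m$ to $U^{m-1}$. Hence the two sequences of contractions that take $w$ to $a$ and to $b$ can both be applied to every $w'$ in some open neighbourhood $O\subset U^n$ of $w$. Their results $a(w'),b(w')\in U$ depend continuously on $w'$.

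Suppose that all letters of $w'\in O$ lie in $\bigcup\mathcal H$. By hypothesis 1 they lie in a single $\mathfrak h\in\mathcal H$. By (B), a contraction keeps the letters in $\mathfrak h$ and does not change the ordered product of their exponentials in $H$. Therefore

$$\exp_Ha(w')=\exp_Hb(w'),$$

and hypothesis 3 gives $a(w')=b(w')$. By hypothesis 2, such words $w'$ are dense in $O$. By continuity, $a=b$.

### Step 2. The ball $U$ embeds in a group.

Write $u\sim v$ if some word contracts to both $u$ and $v$. This relation is reflexive, symmetric and compatible with concatenation. It holds whenever $u\to v$.

For $v=(x_1,\dots,x_n)$ put $\bar v=(-x_n,\dots,-x_1)$. By (A),

$$v0\to v,\qquad 0v\to v,\qquad v\bar v\to0,\qquad\bar vv\to0,\tag{C}$$

where in the last two cases we contract from the middle outwards.

The relation $\sim$ is also transitive. If $p$ contracts to $u$ and $v$, and $q$ contracts to $v$ and $w$, then

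$$p\bar vq\to u\bar vv\to u\qquad\text{and}\qquad p\bar vq\to v\bar vw\to w.$$

Thus the $\sim$-classes form a semigroup $G$ under concatenation. By (C), it is a group.

By Step 1, distinct letters lie in distinct classes, so we may regard $U$ as a subset of $G$. Every element of $G$ is a product of elements of $U$. The identity is $0$, the inverse of $x\in U$ is $-x$, and the product in $G$ satisfies

$$x\cdot y=x*y\qquad\text{whenever }x,\ y,\ x*y\in U.\tag{D}$$

### Step 3. The group $G$ is a Lie group with Lie algebra $\mathfrak g$.

Choose an open ball $W\subset U$ about $0$ with $W*W\subset U$ and $(W*W)*W\subset U$. For $g\in G$, define the injection $\varphi_g\colon W\to G$ by $\varphi_g(x)=g\cdot x$. The images of these maps cover $G$.

If the images of $\varphi_g$ and $\varphi_h$ meet, then $c=h^{-1}\cdot g$ lies in $W\cdot W^{-1}=W*W$. By (D), the transition map $\varphi_h^{-1}\circ\varphi_g$ is $x\mapsto c*x$, with open domain $\{x\in W:c*x\in W\}$. So the $\varphi_g$ form an analytic atlas. Left translations permute these charts, and hence are analytic.

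For $a\in U$, (A) and (D) show that conjugation by $a$ is given near $0$ by the analytic map $x\mapsto(a*x)*(-a)$. Every inner automorphism of $G$ is a composite of such conjugations, so it is analytic near $0$. For $x,y\in W$ we have

$$(g\cdot x)\cdot(h\cdot y)^{-1}=(g\cdot h^{-1})\cdot\bigl(h\cdot(x*(-y))\cdot h^{-1}\bigr).$$

This shows that division $G\times G\to G$ is analytic near every point $(g,h)$. Points are closed in every chart, so the topological group $G$ is Hausdorff.

Thus $G$ is a Banach–Lie group. In the chart $\varphi_0$, its product near the identity is $x+y+\frac12[x,y]+\cdots$, so its Lie algebra is $\mathfrak g$. ∎

## 4. Two complements

Neither is needed for Theorem 1.

### 4.1. The formulation with periods

The formulation in [N, GN] replaces hypothesis 3 by a uniform lower bound on periods. With the norm scaled as in Section 2, it assumes that there is a $\delta>0$ such that, for all $\mathfrak h\in\mathcal H$, every nonzero central element $z$ of $\mathfrak h$ with $\exp_Hz=1$ has $\|z\|\ge\delta$.

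By a standard argument, this implies hypothesis 3 with $V$ the open ball of radius $\min(\delta/2,\log2)$. Indeed, let $x,y\in V\cap\mathfrak h$ with $\exp_Hx=\exp_Hy$. Applying $\operatorname{Ad}$ gives $e^{\operatorname{ad}x}=e^{\operatorname{ad}y}$ on $\mathfrak h$. Since $\log e^T=T$ for $\|T\|<\log2$, we get $\operatorname{ad}x=\operatorname{ad}y$ on $\mathfrak h$. Thus $x-y$ is central in $\mathfrak h$ and $\exp_H(x-y)=1$. As $\|x-y\|<\delta$, it follows that $x=y$.

So our proof covers this formulation too.

### 4.2. Beyond Banach spaces

Once (A) and (B) are known, Section 3 needs neither a norm nor completeness. It therefore proves the following statement, in which smoothness and Lie groups are understood as in [N].

**Theorem 2.** *Let $E$ be a Hausdorff locally convex space, $U=-U$ an open neighbourhood of $0$, and $*\colon U\times U\to E$ a smooth map satisfying (A). Call $S\subset U$ embeddable if there is an injection $e$ of $S$ into an abstract group such that*

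$$x,y\in S,\ \ x*y\in U\quad\Longrightarrow\quad x*y\in S,\ \ e(x*y)=e(x)e(y).$$

*Suppose that, for every $n$, the $n$-tuples whose entries lie in a common embeddable set are dense in $U^n$. Then there is a Lie group modelled on $E$ whose product, in a chart at the identity, agrees with $*$ near $(0,0)$.*

*Proof.* In Step 1, replace $U\cap\mathfrak h$ and $\exp_H$ by $S$ and $e$. Step 2 is unchanged. In Step 3, take $W$ to be a symmetric open neighbourhood of $0$, and read "smooth" for "analytic". ∎

A *locally exponential* Lie algebra carries a smooth local group law $*$ near $0$ whose second-order term is $\frac12[x,y]$. This law satisfies $sx*tx=(s+t)x$ for $x$ near $0$ and $|s|,|t|,|s+t|\le1$.

**Corollary 3.** *Let $\mathfrak g$ be a locally exponential Lie algebra satisfying hypotheses 1–3 of Theorem 1, where the groups $H$ are now locally exponential Lie groups. Suppose that (B) holds for some neighbourhood $U$ of $0$ independent of $\mathfrak h$. Then $\mathfrak g$ is the Lie algebra of a locally exponential Lie group.*

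*Proof.* Shrink $U$ to a sufficiently small convex symmetric open neighbourhood of $0$ inside $V$. The sets $U\cap\mathfrak h$ are embeddable, so Theorem 2 gives a Lie group $G$ with Lie algebra $\mathfrak g$. Each local one-parameter group $t\mapsto tx$ extends to a one-parameter group of $G$. Hence $G$ has an exponential function, given by $\exp_Gx=\varphi_0(x/n)^n$ whenever $x/n$ lies in a fixed small neighbourhood of $0$. This function is smooth and agrees with the chart $\varphi_0$ near $0$. ∎

Extending Pestov's theorem to locally exponential algebras is [N, Problem VI.6] and [GN, Problem 15.5.37]. Goldbring's extension [G, Theorem 5.16] also assumes a compatibility between the local products of the subalgebras. It needs further conditions, such as strengthened smoothness, to control the nonstandard hull. Corollary 3 needs no conditions of that kind. I do not claim that (B), which is automatic in the Banach case, can be dropped in this generality.
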